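# Tight Reductions from Multiple Source Shortest Paths to Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

## Abstract

In the multiple source shortest paths problem (MSSP), we must find the distances from $s$ given vertices to all $n$ vertices of a graph. Saha, Xu and Ye recently gave a randomized algorithm for undirected unweighted graphs that is within a factor $n^{o(1)}$ of an $s\times n\times n$ Boolean matrix product. They asked whether it can be derandomized, and whether directed graphs admit a similar equivalence. We answer both questions.

For undirected graphs, we give a deterministic algorithm with overhead $O(\log s)$. When the cost of multiplication grows polynomially faster than $n^2$, the overhead drops to $O(\log\log n)$, and a randomized algorithm comes within a *constant* factor of one integer matrix product. For $s=n$, this removes the logarithmic factor from Seidel's bound.

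For directed unweighted graphs, we give a deterministic algorithm that matches the Min-Plus lower bound of Saha, Xu and Ye up to polylogarithmic factors, for every $s$. Both equivalences use the same mild scaling assumption as their work. With current matrix multiplication bounds, the directed algorithm is polynomially faster than earlier ones for $s=n^\sigma$ and $0<\sigma<5/8$. For example, it handles $n^{1/4}$ sources in $n^{2+o(1)}$ time, where the previous bound was $n^{9/4}$.

## 1 Introduction

Shortest paths in dense unweighted graphs have long been studied at two extremes. From one source, breadth-first search (BFS) takes $O(n^2)$ time. From all sources (APSP), the fastest algorithms use matrix multiplication, following Seidel [Sei95] in undirected graphs and Zwick [Zwi02] in directed graphs. Many applications, including hop-sets and emulators, need something in between.

**Definition 1.1 (MSSP).** The input is an $n$-vertex graph $G=(V,E)$ and a set $S\subseteq V$ of $s$ sources. The output is $\mathrm{dist}(a,v)$ for every $(a,v)\in S\times V$.

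Let $\mathsf T_{\rm BMM}(a,b,c)$ be the time for the Boolean product of an $a\times b$ matrix and a $b\times c$ matrix. Let $\mathsf T_{\rm MPP}(a,b,c\mid B_1,B_2)$ be the time for their Min-Plus product when the finite entries lie in $[B_1]$ and $[B_2]$, respectively. A three-layer graph shows that MSSP needs $\Omega(\mathsf T_{\rm BMM}(s,n,n))$ time.

Saha, Xu and Ye [SXY26] proved a randomized upper bound of $n^{o(1)}\mathsf T_{\rm BMM}(s,n,n)$ for undirected graphs, with an overhead of $2^{O(\sqrt{\log n})}$. Their equivalence assumes that the cost of the product satisfies

$$\mathsf T(2a,2b,2b)\ \ge\ 4\,\mathsf T(a,b,b).\tag{R}$$

**Question 1.** *How close is MSSP to a single matrix product, and is there an equally precise answer for directed graphs?*

In this introduction we assume (R) for Boolean products and for Min-Plus products with fixed entry bounds. The body proves unconditional versions of all the upper bounds.

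### 1.1 Shortest Paths in Undirected Graphs

Our first result removes the randomness and reduces the overhead to one logarithm.

**Theorem 1.2.** *There is a deterministic algorithm for MSSP on undirected unweighted graphs that runs in $O(\mathsf T_{\rm BMM}(s,n,n)\log 2s)$ time.*

For $s=1$ this is the cost of BFS. For $s=n$ it matches the logarithmic overhead of Seidel [Sei95] and of Galil and Margalit [GM97]. If multiplication is superquadratic, we can do better even for APSP.

**Theorem 1.3.** *Fix $\sigma\in(0,1]$ and $\varepsilon>0$. Let $f$ be a positive function such that $f(n)/n^{2+\varepsilon}$ is nondecreasing. Consider MSSP on undirected unweighted graphs with $s=\lceil n^\sigma\rceil$.*

1. *If Boolean products of shape $\lceil n^\sigma\rceil\times n\times n$ take $O(f(n))$ time, then MSSP takes $O(f(n)\log\log n)$ time deterministically.*
2. *If integer products of this shape, with entries in $\{0,\dots,n\}$, take $O(f(n))$ time, then a randomized algorithm solves MSSP in $O(f(n))$ time with high probability.*

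The weighted theorem of [SXY26] improves in the same way as the unweighted one.

**Theorem 1.4.** *For $B\le \mathrm{poly}(n)$, there is a deterministic algorithm for MSSP on undirected graphs with weights in $[B]$ that runs in $O(\mathsf T_{\rm MPP}(s,n,n\mid B,B)\log 2s\,\log^2 2B)$ time.*

### 1.2 Shortest Paths in Directed Graphs

The results above improve the overhead but not the exponent. In directed graphs the exponent improves as well.

The earlier options for general directed graphs were repeated BFS and the algorithm of Grandoni and Vassilevska Williams [GV19], whose cost always includes a square matrix product. For acyclic graphs, [SXY26] obtained $\widetilde O(\mathsf T_{\rm MPP}(s,n,n\mid n,1))$ time and asked whether cycles can be allowed. They can.

**Theorem 1.5.** *Let $B,D\le\mathrm{poly}(n)$. In any directed graph with weights in $[B]$, all distances smaller than $D$ from $s$ sources can be computed deterministically in $\widetilde O(\mathsf T_{\rm MPP}(s,n,n\mid D,B))$ time.*

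Building on [CVX21], Saha, Xu and Ye also proved that directed unweighted MSSP needs $\Omega(\mathsf T_{\rm DIR}(s,n))$ time, where (rounding entry bounds up)

$$\mathsf T_{\rm DIR}(s,n)=\max_{1\le t\le n}\mathsf T_{\rm MPP}\Big(s,t,n\ \Big|\ \frac{n}{\min(s,t)},\frac nt\Big).$$

They observed numerical agreement with the upper bounds for acyclic graphs, and left a formal equivalence open. We prove it for all directed graphs and all $s$.

**Theorem 1.6.** *For every $1\le s\le n$, the complexity of MSSP on directed unweighted graphs is $\widetilde\Theta(\mathsf T_{\rm DIR}(s,n))$. The reductions in both directions are deterministic.*

For concrete exponents we use $\omega\le 9/4$ [Ope26] and its rectangular extension [Uzn26, Corollary 1.2]:

$$\omega(k,1,1)=2\quad(k\le\tfrac12),\qquad \omega(k,1,1)\le 1+k+\tfrac1{4k}\quad(k\ge\tfrac12).\tag{1}$$

**Corollary 1.7.** *Without assuming (R), directed unweighted MSSP with $n^\sigma$ sources can be solved deterministically in $n^{e(\sigma)+o(1)}$ time, where*

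$$e(\sigma)=2\quad(\sigma\le\tfrac14),\qquad e(\sigma)=\frac{7+6\sigma-\sqrt{(1+2\sigma)^2-2}}{4}\quad(\tfrac14\le\sigma\le\tfrac58).$$

Even with (1), the earlier algorithms give no exponent below $\min(2+\sigma,9/4)$. Ours is smaller for all $0<\sigma<5/8$. For instance, $e(1/3)<2.030$ and $e(1/2)<2.147$.

**Hop-sets.** The folklore exact hop-set joins $\widetilde O(\sqrt n)$ random vertices by edges weighted with their distances. It has $\widetilde O(n)$ edges and hop bound $O(\sqrt n)$. Corollary 1.7 constructs it in directed unweighted graphs in $O(n^{2.147})$ time.

### 1.3 Related Works

The following ideas come from earlier work.

1. **Batching.** Letting searches wait at a cluster until they can share a product is the central idea of [SXY26]. So is treating each weight scale separately. We use a different schedule.
2. **Ball growing.** Lemma 4.1 is essentially the sparse cover procedure of Awerbuch and Peleg [AP90], with a size-dependent stopping rule in the style of Seymour [Sey95]. It already gives a deterministic, linear-time $(O(\log n),2)$-decomposition in the sense of [SXY26].
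3. **Path covers.** Lemma 6.1 is a vertex-counting version of the path covers of Haeupler, Jiang and Saranurak [HJS25]. Li [Li25] found a related decomposition independently. Exploring a hierarchy in windows of length $2^i$ goes back to Thorup [Tho99] and Hagerup [Hag00]. Divide and conquer along a topological order appears in [SXY26] and, for reachability, also in [KP26].
4. **Other tools.** We use hitting sets for long paths [UY91, Zwi02, GV19], deterministic witnesses [AN96], and compressed sensing for products with sparse output [IS09, BGGW25].

Alman and Vassilevska Williams [AV26] recently obtained polynomial speedups for Min-Plus products and directed APSP. Our reductions treat the products as black boxes, so they can be combined with such speedups.

### 1.4 Open Questions

1. Is undirected MSSP within a constant factor of *Boolean* multiplication? We do not prove this. Theorem 1.3(2) uses integer products, randomness and superquadratic growth.
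2. We have not optimized the polylogarithmic factors for directed graphs. How small can they be?

**Outline.** Section 2 describes the ideas and Section 3 fixes notation. Sections 4 and 5 treat undirected graphs, and Section 6 treats directed graphs. Appendix A shows how to find witnesses.

## 2 Technical Overview

**One search at a time.** Suppose a single-source algorithm may request the product of a vector with the adjacency matrix of a cluster, at a price equal to the size of the cluster. Suppose also that the clusters are fixed in advance and have total size about $n$, and that each search pays about $n$ in total. We show that $s$ such searches together cost about one $s\times n\times n$ product. The schedule visits each cluster periodically, with a period proportional to its size.

**Undirected graphs.** A cluster of diameter $d$ meets at most $d+1$ layers of any BFS, so the overhead is the cluster diameter. To get below the diameter, we compress each request according to the size of its answer. The price of a cluster then becomes a convergent series, provided that its layers shrink geometrically on both sides of the median layer. If this fails for many sources, a random source reveals a thin layer along which we split the cluster.

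**Directed graphs.** Here edges cannot be confined to clusters of small diameter. We instead use an ordered sequence of overlapping clusters, such that every short path moves forward through the sequence. Over a short window of distances, the graph can then be processed as if it were acyclic.

We apply this recursively at every scale. A naive recursion would lose a factor at each level. However, a cluster at scale $2^i$ has diameter $\widetilde O(2^i)$, so only polylogarithmically many windows of length $2^i$ can matter for a given source. A simple test skips the others, and the losses no longer multiply.

To match the lower bound, we run this algorithm only to distance $O(n/t)$ from sets of $t\le s$ vertices. Longer paths are assembled through hitting sets.

## 3 Preliminaries

We use a word RAM with $O(\log n)$-bit words and one matrix entry per word. Thus an $a\times b\times c$ product costs at least $ab+bc+ac$. We freely pad matrices, cut them into blocks, and multiply a single row naively. We also shift the finite entries of a row in a Min-Plus product. Logarithms are in base 2, and $\widetilde O$ hides $\mathrm{polylog}(n)$ factors.

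For $X\subseteq V$, let $N(X)$ consist of $X$ and its neighbors. Let $\mathrm{diam}(X)=\max_{u,v\in X}\mathrm{dist}_G(u,v)$, and let $A_X$ be the (weighted) adjacency matrix of $G[X]$. We write $\star$ for the Min-Plus product.

Let $\mathsf P$ be a type of product: Boolean, modulo a prime $p\le 2n$, or Min-Plus with fixed entry bounds. For a fixed rational $\gamma\ge1$, define

$$\mathsf T^{(\gamma)}_{\mathsf P}(s,n)=\max_{1\le b\le n}\Big(\frac nb\Big)^{2\gamma}\,\mathsf T_{\mathsf P}\big(\lceil sb/n\rceil,b,b\big),\qquad \mathsf T^*_{\mathsf P}=\mathsf T^{(1)}_{\mathsf P}.$$

Taking $b=1$ shows that this is at least $n^{2\gamma}$. Our unconditional bounds are stated in terms of these quantities, and the next lemma converts them. In Theorem 1.3 we may decrease $\varepsilon$, so assume that it is rational and at most 1.

**Lemma 3.1.**

1. *Under (R), $\mathsf T^*_{\mathsf P}(s,n)=O(\mathsf T_{\mathsf P}(s,n,n))$.*
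2. *Let $\gamma=1+\varepsilon/4$. Under the hypothesis of Theorem 1.3(1), $\mathsf T^{(\gamma)}_{\mathsf P}(s,n)=O(f(n))$ for Boolean products. Under that of Theorem 1.3(2), the same holds for products modulo $p\le 2n$.*

*Proof.* For (1), if $sb<n$ there is a single row, and the term for $b$ is $O(n^2)$. Otherwise take a power of two $q$ with $n\le qb<2n$. By (R), the term is at most $\mathsf T_{\mathsf P}(q\lceil sb/n\rceil,qb,qb)$. This is at most $\mathsf T_{\mathsf P}(4s,2n,2n)=O(\mathsf T_{\mathsf P}(s,n,n))$.

For (2), if $b\le n^{\varepsilon/2}$, naive multiplication bounds the term by $O(n^{2\gamma}b)=O(n^{2+\varepsilon})=O(f(n))$. Otherwise each entry has $O(1)$ digits in base $b$, and $sb/n\le 2b^\sigma$. The product therefore costs $O(f(b))=O((b/n)^{2\gamma}f(n))$. ∎

## 4 Low Diameter Small Neighborhood Decomposition

Vertices of degree below $n/s$ can be scanned directly by every search, so we cluster only the others.

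**Lemma 4.1.** *Let $G$ be undirected and unweighted, let $\gamma\ge1$ be fixed, and let $U=\{v:|N(v)|\ge n/s\}$. In deterministic $O(|E|+n)$ time we can partition $U$ into sets $V_i$, and compute every $N(V_i)$, so that*

$$\sum_i\big(|N(V_i)|/n\big)^\gamma\le 2^\gamma\qquad\text{and}\qquad \mathrm{diam}(V_i)\le d.$$

*Here $d=O(\log 2s)$, and $d=O(\log\log 4s)$ if $\gamma>1$.*

*Proof.* Start with $R=U$ and repeat the following while $R\neq\emptyset$.

> 1. Pick $v\in R$ and set $Y\gets\{v\}$.
> 2. Set $Y'\gets\{u\in R: N(u)\cap N(Y)\ne\emptyset\}$.
> 3. If $(|N(Y')|/2n)^\gamma\le |N(Y)|/n$, output $Y'$, call $N(Y)$ its *core*, and remove $Y'$ from $R$. Otherwise set $Y\gets Y'$ and return to step 2.

Once $Y'$ is removed, no vertex of $R$ has a neighborhood that meets its core. Hence the cores are disjoint, and summing the test in step 3 proves the size bound.

Put $\ell=\log(n/|N(Y)|)$. It starts at most $\log s$ and is never negative. A failed test replaces $\ell$ by a value below $\ell/\gamma-1$. If there are $j\ge1$ failures, then $j\le\log s$ and $\gamma^j<\log s$. After $j$ failures, $Y'$ lies within distance $2j+2$ of $v$. This proves both diameter bounds.

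All sets grow incrementally. We scan the adjacency list of a vertex once when it joins a cluster and once when it joins a core. Each happens at most once, so the time is linear. ∎

## 5 Undirected Multiple Source Shortest Paths

### 5.1 Batching Searches

Fix a type of product, and let $T=\mathsf T^{(\gamma)}_{\mathsf P}(s,n)$. Let $\mathcal M$ be a family of stored matrices. A member $M$ of shape $b\times z$, where $z\le b\le n$, has *price*

$$\mu(M)=(b/n)(z/n)^{\gamma-1}.$$

A *search* is a process that repeatedly submits a *request*, consisting of a row vector and some $M\in\mathcal M$, and waits for their product. Requests may depend on earlier answers.

**Lemma 5.1.** *Suppose that $\sum_{M}\mu(M)\le\Phi$, and that each of at most $s$ searches submits requests of total price at most $W$, where $W\ge1$. Then all requests can be answered in $O(TW(1+\Phi))$ time. This bound also covers $O(b^2)$ additional time per matrix and $O(b)$ per request, where $b$ is the number of rows of the matrix.*

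*Proof.* To answer $k$ requests to $M$ together, cut $M$ into at most $2b/z$ square blocks and group the vectors $\lceil sz/n\rceil$ at a time. Each block product costs at most $(z/n)^{2\gamma}T$. With $\mu=\mu(M)$, the total is

$$O\Big(\frac bz\Big(1+\frac{kn}{sz}\Big)\Big(\frac zn\Big)^{2\gamma}T\Big)=O\Big(T\mu^2+\frac{kT\mu}{s}\Big).\tag{2}$$

The definition of $T$ gives $T\ge(n/z)^{2\gamma}\max(z^2,sz^2/n)$. Hence $T\mu^2\ge b^2$ and $T\mu/s\ge b$, which will cover the additional work.

Round $\mu(M)$ up to a (possibly negative) power of two $\tau(M)$, and run a virtual clock. At every multiple of $\tau(M)$, answer all requests waiting at $M$. After all matrices due at that moment have been served, run each answered search until its next request.

A request to $M$ waits at most $\tau(M)<2\mu(M)$, so all searches finish by time $2W$. Thus $M$ is visited at most $2W/\mu(M)$ times, and the first terms of (2) sum to $O(TW\Phi)$. All requests together have price at most $sW$, so the second terms sum to $O(TW)$. ∎

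### 5.2 Undirected Unweighted Multiple Source Shortest Paths

**Proposition 5.2.** *With $\gamma$ and $d$ as in Lemma 4.1, undirected unweighted MSSP can be solved deterministically in $O(d\cdot\mathsf T^{(\gamma)}_{\rm BMM}(s,n))$ time.*

Theorems 1.2 and 1.3(1) follow from this and Lemma 3.1.

*Proof.* Apply Lemma 4.1 and store the matrices $A_{N(V_i)}$. Each source runs BFS and handles a layer $L$ as follows.

> 1. Scan the adjacency lists of the vertices in $L\setminus U$.
> 2. For each $V_i$ that meets $L$, request the product of the indicator vector of $L\cap V_i$ with $A_{N(V_i)}$.
> 3. Let the next layer consist of the unvisited vertices found in steps 1 and 2.

**Correctness.** Every edge at a vertex of $V_i$ lies inside $N(V_i)$. Hence steps 1 and 2 find exactly the neighbors of vertices in $L$.

**Running Time.** Step 1 costs $O(n^2/s)$ over one search. Each $V_i$ meets at most $d+1$ layers of a search. Lemma 5.1 therefore applies with $\Phi=2^\gamma$ and $W=(d+1)2^\gamma$. ∎

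### 5.3 Constant Overhead

We need one standard fact, the fast syndrome computation and decoding of Reed–Solomon codes (see [Jus76, GG13]).

**Fact 5.3.** *Let $p>b$ be prime and let $z\le b$ be even. Let $\Sigma_z$ be the $b\times z$ matrix over $\mathbb F_p$ with entries $i^j$, for $1\le i\le b$ and $0\le j<z$. For $y\in\mathbb F_p^b$, we can compute $y\Sigma_z$ in $\widetilde O(b)$ time. If $y$ has at most $z/2$ nonzero entries, we can recover $y$ from $y\Sigma_z$ in $\widetilde O(b)$ time.*

*Proof of Theorem 1.3(2).* Fix a prime $n<p\le2n$, and let $\delta=\varepsilon/4$ and $\gamma=1+\delta$. Let $T=\mathsf T^{(\gamma)}_{\mathsf P}(s,n)$ for products modulo $p$. By Lemma 3.1, it suffices to achieve $O(T)$ time. Since $T\ge n^{2+2\delta}$, we can afford any work that takes $\widetilde O(n^2)$ time.

Set $\beta=\delta/2$ and $\theta=(\log n)^{-1/\beta}$. Choose a constant $0<\kappa\le1/3$ with $(1+\kappa)(2/3)^\beta\le1-\kappa$. Write $\|X\|=|X|/n$.

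Apply Lemma 4.1 with parameters $s=n$ and $\gamma=1$, and let $\mathcal C$ be the family of sets $N(V_i)$. It has three properties, which we will maintain:

- every edge lies inside some $C\in\mathcal C$;
- every $C\in\mathcal C$ has diameter $O(\log n)$;
- $\Psi=\sum_{C\in\mathcal C}\|C\|^{1+\beta}\le2$.

**Refining the clusters.** For a source $a$, let $C_r$ be the set of vertices of $C$ at distance $r$ from $a$. Define $C_{<r}$ and $C_{>r}$ similarly. We say that $a$ *cuts* $C$ if, for some $r$,

$$w:=\min(\|C_{<r}\|,\|C_{>r}\|)\ge\theta\qquad\text{and}\qquad\|C_r\|\le\kappa w.$$

In that case we may *split* $C$ into $C_{<r}\cup C_r$ and $C_r\cup C_{>r}$. The first two properties are preserved. With $x=\|C\|$, one new set has size $x-w$, and the other has size at most $(1+\kappa)w\le 2x/3$. Their contribution to $\Psi$ is at most

$$(x-w)x^\beta+(1+\kappa)w(2x/3)^\beta\ \le\ x^{1+\beta}-\kappa w x^\beta .$$

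Thus each split decreases $\Psi$ by at least $\kappa\theta^2$. There can be only polylogarithmically many splits, and so $\sum_C|C|=\widetilde O(n)$ throughout.

Repeatedly draw a uniformly random source, run an ordinary BFS from it, and perform one split if it cuts some cluster. Stop after $\lceil c\,\theta^{-1}\ln n\rceil$ consecutive draws without a split, where $c$ is a large constant. This takes $\widetilde O(n^2)$ time.

Call a source *good* if it cuts no cluster. If more than $\theta s$ sources are not good for the current family, we stop at that family with probability at most $n^{-c}$. So with high probability, all but $\theta s$ sources are good for the final family.

**Claim 5.4.** *If $a$ is good, then $\sum_r\|C_r\|^\delta=O(\|C\|^\beta)$ for every $C\in\mathcal C$.*

*Proof.* Assume that $a$ reaches $C$, since otherwise the sum is zero. Let $x=\|C\|$, and choose $r_0$ with $\|C_{<r_0}\|,\|C_{>r_0}\|\le x/2$.

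For $r>r_0$, the smaller side is $C_{>r}$. If $\|C_{>r}\|\ge\theta$, then goodness gives $\|C_r\|>\kappa\|C_{>r}\|$, and hence $\|C_{>r-1}\|>(1+\kappa)\|C_{>r}\|$. So these tails shrink geometrically until they drop below $\theta$. The same holds for $r<r_0$. Every layer therefore satisfies

$$\|C_r\|\le x(1+\kappa)^{1-|r-r_0|}\qquad\text{or}\qquad\|C_r\|\le\min(x,\theta).$$

Layers of the first kind contribute $O(x^\delta)$. There are $O(\log n)$ nonempty layers of the second kind, and each contributes at most $(x\theta)^\beta=x^\beta/\log n$. ∎

**The searches.** For every $C$, store $A_C$ and the matrices $A_C\Sigma_z$ for $z=2,4,8,\dots$ with $z<|C|$. By Fact 5.3, computing them takes $\widetilde O(n^2)$ time in total. Their prices sum to $O(\sum_C\|C\|^{1+\delta})=O(1)$. For each $C$, also choose $c$ random column vectors $\rho\in\mathbb F_p^C$ and store each $A_C\rho$.

Each source runs BFS. To expand layer $r$, it computes $y=\mathbf 1_{C_r}A_C$ for every $C$ that meets this layer. Since $p>n$, the support of $y$ is exactly the set of vertices in $C$ with a neighbor in $C_r$.

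> 1. For $z=2,4,8,\dots$ with $z<|C|$, request $\mathbf 1_{C_r}(A_C\Sigma_z)$ and run the decoder of Fact 5.3 for its allotted time. If it returns a vector $y'$ with $y'\rho=\mathbf 1_{C_r}(A_C\rho)$ for all $c$ vectors $\rho$, accept $y'$ and stop.
> 2. If nothing was accepted, request $\mathbf 1_{C_r}A_C$.

**Correctness.** Consider the execution in which exactly the correct candidates are accepted. Its $\widetilde O(n^2)$ candidates do not depend on the vectors $\rho$, and each wrong one passes the test with probability $p^{-c}$. With high probability, the actual execution is therefore this one. Every edge lies inside a cluster, so every completed search is a correct BFS.

**Running Time.** The vector $y$ has at most $k=|C_{r-1}|+|C_r|+|C_{r+1}|$ nonzero entries. Thus we only use matrices with fewer than $4k$ columns. Their prices form a geometric series with sum $O(\|C\|(k/n)^\delta)$. By Claim 5.4 and the subadditivity of $u\mapsto u^\delta$, a good source pays in total

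$$O\Big(\sum_C\|C\|\sum_r\|C_r\|^\delta\Big)=O(\Psi)=O(1).$$

Let $W$ be this constant bound, and abandon any search that is about to exceed it. Lemma 5.1 answers all requests in $O(T)$ time. Decoding and testing take $\widetilde O(n)$ time per source.

With high probability, only $s'\le\theta s$ searches are abandoned. We finish them by Proposition 5.2 with $\gamma=1$, computing the Boolean products modulo $p$. Given $b\le n$, put $z=\lceil\theta b\rceil\le 2\theta n$. A product of shape $\lceil s'b/n\rceil\times b\times b$ splits into $O((b/z)^2)$ products of shape $\lceil sz/n\rceil\times z\times z$. Its term in $\mathsf T^*_{\rm BMM}(s',n)$ is therefore

$$O\big((n/z)^2(z/n)^{2+2\delta}\,T\big)=O(\theta^{2\delta}T)=O(T/\log^4n).$$

This absorbs the logarithmic overhead of Proposition 5.2. ∎

### 5.4 Extension to Bounded Weights

*Proof of Theorem 1.4.* For $0\le j\le\log B$, let $G_j$ contain the edges with weights in $[2^j,2^{j+1})$. Apply Lemma 4.1 with $\gamma=1$ to each $G_j$, viewed as an unweighted graph. Store the weighted adjacency matrices of the sets $N(V_i)$ in $G_j$.

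Each source $a$ runs Dijkstra's algorithm with labels $\hat d$, but delays its relaxations.

> 1. When $u$ is settled, add it, for each $j$, to the *bucket* $(j,t)$, where $t$ is the least multiple of $2^j$ greater than $\hat d(u)$. This bucket waits in the priority queue with key $t$.
> 2. When $(j,t)$ is extracted, relax all edges of $G_j$ at its vertices. Scan the unclustered vertices directly, and make one Min-Plus request for each cluster of $G_j$ that meets the bucket.

**Correctness.** Bucket $(j,t)$ only creates labels that are at least $t$. So keys are extracted in nondecreasing order, and each bucket is extracted once.

Suppose $v$ is the first vertex extracted with $\hat d(v)>\mathrm{dist}(a,v)$. On a shortest path to $v$, take the first edge $(u,u')$ with $u'$ unsettled, and say it belongs to $G_j$. If the bucket of $u$ for $j$ has been extracted, then $\hat d(u')=\mathrm{dist}(a,u')$. Otherwise that bucket is waiting with key at most $\mathrm{dist}(a,u)+2^j\le\mathrm{dist}(a,u')$. In both cases the queue holds a key smaller than $\hat d(v)$, a contradiction.

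**Running Time.** The finite entries of a request lie in a range of length $2^j\le B$. A cluster of $G_j$ has diameter $O(2^j\log 2s)$ in $G$, so it meets $O(\log 2s)$ of the buckets for $j$. Lemma 5.1 applies with $\Phi=O(\log 2B)$ and $W=O(\log 2s\log 2B)$.

With Fibonacci heaps, the remaining work is $O((n^2+sn\log n)\log 2B)=O(n^2\log 2s\log 2B)$. The total is $O(\mathsf T^*_{\rm MPP}(s,n\mid B,B)\log 2s\log^2 2B)$, and Lemma 3.1 completes the proof. ∎

## 6 Shortest Paths on Directed Graphs

In this section $G$ is directed, with positive integer weights. The length of a path is its total weight.

### 6.1 Ordered Path Covers

A path *follows* a sequence $C_1,\dots,C_k$ of vertex sets if its vertices can be divided into consecutive blocks contained in $C_{j_1},C_{j_2},\dots$, with $j_1<j_2<\cdots$. The next lemma adapts the construction of [HJS25].

**Lemma 6.1.** *Let $C\subseteq V$, $h\ge1$ and $0<\eta\le1$. In deterministic $O(|C|^2)$ time we can find subsets $C_1,\dots,C_k$ of $C$ such that:*

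1. *$\mathrm{diam}(C_j)\le\lambda h$ for all $j$, where $\lambda=O(\eta^{-1}\log n)$ is an integer;*
2. *$\sum_j|C_j|\le|C|^{1+\eta}$;*
3. *every path of length at most $h$ in $G[C]$ follows $C_1,\dots,C_k$.*

*Proof.* We call the following procedure on $X=C$.

> **cover**$(X)$. If $X$ is empty, return. If $|X|=1$, output $X$ and return. Otherwise pick $c\in X$.
>
> Let $I^+$ and $J^+$ be the out-balls of $c$ in $G[X]$ with radii $r$ and $r+h$. Here $r\ge0$ is the least multiple of $h$ for which $|J^+|\le(1+\eta/3)|I^+|$. Define $I^-$ and $J^-$ in the same way from in-balls. Execute one applicable case:
>
> (a) If $|I^+|\le|X|/2$: run cover$(X\setminus I^+)$, then cover$(J^+)$.
>
> (b) If $|I^-|\le|X|/2$: run cover$(J^-)$, then cover$(X\setminus I^-)$.
>
> (c) If neither holds: run cover$(X\setminus I^+)$, output $J^+\cap J^-$, then run cover$(J^+\setminus I^-)$.

Write $x=|X|$. In cases (a) and (b), the outer ball has at most $2x/3$ vertices. In case (c), both recursive calls have fewer than $x/2$ vertices. So the recursion terminates.

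**Diameter.** A ball can grow by a factor $1+\eta/3$ only $O(\eta^{-1}\log n)$ times. Every vertex of $J^+\cap J^-$ is therefore within distance $O(h\eta^{-1}\log n)$ of $c$ in both directions.

**Paths.** Take a path of length at most $h$ in $G[X]$. From its first vertex in $I^+$ onward, it stays in $J^+$. Up to its last vertex in $I^-$, it stays in $J^-$. These two observations handle cases (a) and (b), respectively.

In case (c), apply the first observation to the path, and then the second to its part in $J^+$. This gives consecutive, possibly empty, pieces in $X\setminus I^+$, $J^+\cap J^-$ and $J^+\setminus I^-$. Induction gives property 3.

**Size.** We show by induction that the output has total size at most $x^{1+\eta}$. In cases (a) and (b), let $i$ be the size of the inner ball. Since $1+\eta/3\le(3/2)^\eta$, the total is at most

$$(x-i)x^\eta+(1+\eta/3)\,i\,(2x/3)^\eta\le x^{1+\eta}.$$

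In case (c), the sizes of the three sets sum to at most

$$x+|J^+\setminus I^+|+|J^-\setminus I^-|\le(1+2\eta/3)x\le2^\eta x.$$

The total output is then at most $2^\eta x\,(x/2)^\eta=x^{1+\eta}$.

**Running Time.** Grow the two balls by Dijkstra's algorithm, spending $O(x)$ time per settled vertex and alternating between the two directions. Stop as soon as case (a) or (b) is established. Such a call costs $O(xi)$, and

$$x^2-(x-i)^2-(4i/3)^2\ge xi/2.$$

A call in case (c) costs $O(x^2)$, and the squared sizes of its recursive calls sum to at most $x^2/2$. By induction, the total time is $O(x^2)$. ∎

### 6.2 Bounded Distances

**Proposition 6.2.** *For weights in $[B]$ and $D\ge2$, all distances smaller than $D$ from $s$ sources can be computed deterministically in $O(\mathsf T^*_{\rm MPP}(s,n\mid D,B)\log^3D\,\log^4n)$ time.*

Theorem 1.5 follows from this and Lemma 3.1.

*Proof.* Let $K=\lceil\log D\rceil$ and $\eta=1/(K\log n)$. We build a tree of clusters whose root is $V$, at level $K$. A cluster at level $i\ge1$ has an ordered list of children at level $i-1$, obtained from Lemma 6.1 with $h=2^{i-1}$.

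Each level increases the total size by a factor of at most $n^\eta=2^{1/K}$. Hence every level has total size at most $2n$, and the construction takes $O(Kn^2)$ time. A non-root cluster at level $i$ has diameter at most $\lambda2^i$, where $\lambda=O(K\log^2n)$.

Fix a source $a$, and write $d(v)=\mathrm{dist}(a,v)$. Set $\hat d(a)=0$, set all other labels to $\infty$, and call advance$(V,0)$. Below, $C$ is a cluster at level $i$ with children $C_1,\dots,C_k$.

> **relax**$(X)$. Request $\hat d|_X\star A_X$. Use those entries of the answer that are smaller than $D$ to lower the labels in $X$.
>
> **advance**$(C,t)$.
> 1. If $i=0$, return.
> 2. Let $m=\min_{v\in C}\hat d(v)$. Unless $t-\lambda2^i\le m<t+2^i$, return.
> 3. Run sweep$(C,1,k,t)$, then relax$(C)$, then sweep$(C,1,k,t+2^{i-1})$.
>
> **sweep**$(C,\ell,r,t)$.
> 1. If $\ell=r$, run advance$(C_\ell,t)$ and return.
> 2. Let $q=\lfloor(\ell+r)/2\rfloor$. Run sweep$(C,\ell,q,t)$, then relax$(C_\ell\cup\dots\cup C_r)$, then sweep$(C,q+1,r,t)$.

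**Correctness.** Labels never increase, and $\hat d(v)\ge d(v)$ always holds. Call $v$ *correct* if $\hat d(v)=d(v)$. Call a path *tight* if its vertices satisfy $d(v)<D$ and its edges satisfy $d(v)=d(u)+\mathrm{wt}(u,v)$. Relaxing an edge of a tight path whose tail is correct makes its head correct.

**Claim 6.3.** *Let $\pi$ be a tight path in $G[C]$ whose vertices satisfy $d(v)\in[t,t+2^i)$. If its first vertex is correct when advance$(C,t)$ is called, then all its vertices are correct when the call returns.*

*Proof.* We use induction on $i$. Weights are positive integers, so for $i=0$ the path is a single vertex.

Let $i\ge1$, and let $v_0$ be the first vertex of $\pi$. We first check that the call passes step 2. We have $m\le d(v_0)<t+2^i$. If $C$ is the root, then $t=0$ and the other inequality is trivial. Otherwise, let $u\in C$ have label $m$. Then

$$t\le d(v_0)\le d(u)+\lambda2^i\le m+\lambda2^i.$$

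Next consider a tight path that follows $C_\ell,\dots,C_r$, has distances in $[t',t'+2^{i-1})$, and starts at a correct vertex. We show by induction on $r-\ell$ that sweep$(C,\ell,r,t')$ makes all its vertices correct.

For $\ell=r$, this is the claim at level $i-1$. Otherwise the path consists of a prefix following $C_\ell,\dots,C_q$ and a suffix following $C_{q+1},\dots,C_r$, either of which may be empty. The first recursive call corrects the prefix. The relaxation corrects the first vertex of the suffix. The second recursive call corrects the rest.

Finally, divide $\pi$ according to whether $d(v)<t+2^{i-1}$. Each part has length less than $2^{i-1}$, so it follows $C_1,\dots,C_k$. The first sweep corrects the first part. Then relax$(C)$ crosses the edge between the parts, and the second sweep corrects the second part. ∎

Applying Claim 6.3 to the root and to shortest paths from $a$ proves correctness.

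**Running Time.** Let $\mathcal M$ contain $A_X$ for every set $X$ that occurs as an argument of relax in the pseudocode. These sets depend only on the tree, and not on the source.

The recursion in sweep has depth $O(\log n)$, and the children of $C$ cover $C$. So the sets belonging to $C$ have total size $O(\log n\cdot\sum_j|C_j|)$. With $\gamma=1$, the family therefore has total price $\Phi=O(K\log n)$.

By induction from the root, the calls advance$(C,t)$ for a fixed cluster have strictly increasing values of $t$, all multiples of $2^i$. Suppose the first call to pass step 2 has $t=t_0$. From then on $m<t_0+2^i$, since labels only decrease. Any later call that passes must have

$$t\le m+\lambda2^i<t_0+(\lambda+1)2^i.$$

Thus at most $\lambda+1$ calls pass for each cluster. Each of them relaxes every set belonging to that cluster at most twice. One search therefore pays $W=O(\lambda\Phi)$.

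The test in step 2 costs $O(|C|)$, which we charge to the call of the parent. The tests then take $O(nW)$ time per search. Lemma 5.1 gives a total time of $O(\mathsf T^*_{\rm MPP}(s,n\mid D,B)\,\lambda\Phi^2)$, and $\lambda\Phi^2=O(K^3\log^4n)$. ∎

### 6.3 Matching the Lower Bound

From now on $G$ is unweighted. Let $T_0=\mathsf T^*_{\rm MPP}(s,n\mid\lceil n/s\rceil,1)$. A *parent* of $v$ for the source $a$ is an in-neighbor $u$ of $v$ with $\mathrm{dist}(a,u)=\mathrm{dist}(a,v)-1$.

**Lemma 6.4.** *Let $t\le s$ and $D=O(n/t)$. From any $t$ vertices, all distances smaller than $D$, with parents, can be computed deterministically in $\widetilde O(T_0)$ time.*

*Proof.* We first show that $\mathsf T^*_{\rm MPP}(t,n\mid D,1)=O(T_0)$. Consider a product of shape $\lceil tb/n\rceil\times b\times b$. If $tb<n$, it has one row and costs $O(b^2)$.

Otherwise, cut $[D]$ into $O(s/t)$ ranges of length $\lceil n/s\rceil$. Replace each row by one row per range, keeping only the entries in that range and shifting them into $[\lceil n/s\rceil]$. This gives $O(sb/n)$ rows, so the product costs $O((b/n)^2T_0)$. We recover the answer by undoing the shifts and taking minima.

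Proposition 6.2 now gives the distances. Multiply the matrix of these distances by $A_V$. A witness for the entry $(a,v)$, where $v\ne a$ and $\mathrm{dist}(a,v)<D$, is a parent of $v$. Lemma A.1 finds the witnesses in $\widetilde O(T_0)$ time. ∎

*Proof of Theorem 1.6.* The lower bound is Proposition A.1 of [SXY26]. It states that MSSP with $s$ sources on unweighted acyclic graphs with $5n$ vertices needs $\Omega(\mathsf T_{\rm DIR}(s,n))$ time, by a deterministic reduction. Cutting the products into $O(1)$ blocks removes the factor 5.

For the upper bound, we show unconditionally that MSSP can be solved in time

$$\widetilde O\Big(T_0+\max_{t\le s}\mathsf T_{\rm MPP}\big(s,t,n\mid\lceil n/t\rceil,\lceil n/t\rceil\big)\Big).\tag{3}$$

The terms in the maximum are the terms of $\mathsf T_{\rm DIR}$ with $t\le s$. Under (R), Lemma 3.1 bounds $T_0$ by a constant times the term with $t=n$. So (3) suffices.

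We maintain all distances of at most $4h$ from $S$, with parents. These form a tree for each source. Initially $h=\lceil n/s\rceil$, and we use Lemma 6.4. While $4h<n$, we perform the following round with $t=\lceil n/h\rceil\le s$.

> 1. In each tree, consider each vertex at depth $3h$ that has a descendant at depth $4h$. Its *segment* is the set of vertices at depths in $(2h,3h]$ on its path from the root. Greedily find a set $H$ that meets all segments.
> 2. Compute all distances smaller than $6h$ from $H$, with parents.
> 3. Compute $\hat d[S,H]\star\hat d[H,V]$ with witnesses, treating unknown distances as $\infty$.
> 4. For each pair $(a,v)$ of unknown distance whose entry is at most $8h$, record this entry as the distance. If $x$ is its witness, record the parent of $v$ for $x$ as the parent of $v$ for $a$.
> 5. Double $h$.

**Correctness.** Every finite entry in step 3 is the length of a walk. It remains to show that the entry is exact when $4h<\mathrm{dist}(a,v)\le8h$.

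A shortest path from $a$ to $v$ contains a vertex $y$ at distance $4h$. Replace its prefix up to $y$ by the tree path. The resulting shortest path contains a segment, and hence a vertex $x\in H$ with $2h<\mathrm{dist}(a,x)\le3h$. Then $\mathrm{dist}(x,v)<6h$, so the entry equals $\mathrm{dist}(a,v)$.

Any witness lies on a shortest path from $a$ to $v$. It differs from $v$, because its distance from $a$ is at most $4h$. Thus the inherited parent is valid.

**Running Time.** In one tree, the vertices considered in step 1 have disjoint subtrees of more than $h$ vertices each. So there are at most $n/h$ segments per tree, each of size $h$. The greedy algorithm takes $\widetilde O(sn)$ time and returns $|H|=O(t\log n)$ vertices.

Divide $H$ into $O(\log n)$ groups of at most $t$ vertices. Since $h=O(n/t)$, step 2 takes $\widetilde O(T_0)$ time by Lemma 6.4. Step 3 consists of $O(\log n)$ products of shape $s\times t\times n$ with entries $O(n/t)$. Each reduces to $O(1)$ products with entries in $[\lceil n/t\rceil]$ by splitting the ranges of values. Lemma A.1 adds a polylogarithmic factor for the witnesses. There are $O(\log n)$ rounds, which proves (3). ∎

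### 6.4 Application: Explicit Exponents

*Proof of Corollary 1.7.* We apply Proposition 6.2 with $D=n$ and $B=1$, and evaluate the products by the standard bucketing method (see [Cha10]). Let $k\in[\sigma,1]$ and $g=\lceil n^{k-\sigma}\rceil$.

Consider $X\star Y$, where $X$ has shape $\lceil sb/n\rceil\times b$ and $Y$ has entries in $\{1,\infty\}$. As before, we may assume $sb\ge n$. Sort the finite entries of each row of $X$, and cut them into at most $g$ consecutive groups of size at most $\lceil b/g\rceil$.

Form one Boolean row per group. There are $O(n^kb/n)=O(b^k)$ such rows. A single Boolean product identifies, for every output entry $(i,j)$, the first group of row $i$ that contains an index $u$ with $Y[u,j]=1$. Scanning that group gives the entry.

After multiplying the cost by $(n/b)^2$, we obtain

$$\mathsf T^*_{\rm MPP}(s,n\mid n,1)\le n^{\omega(k,1,1)+o(1)}+O(n^{2+2\sigma-k}).$$

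Now apply (1). For $\sigma\le1/4$, take $k=1/2$. For $1/4\le\sigma\le5/8$, take

$$k=\tfrac14\Big(1+2\sigma+\sqrt{(1+2\sigma)^2-2}\Big).$$

This value lies in $[\max(\sigma,1/2),1]$ and satisfies $1+k+\frac1{4k}=2+2\sigma-k=e(\sigma)$. ∎

## A Witnesses for Min-Plus Products

A *witness* for a finite entry of $X\star Y$ is an inner index that attains the minimum. The following is a version of the method of Alon and Naor [AN96]. We include a proof because the product must be used only as a black box.

**Lemma A.1.** *Suppose $X\star Y$ has all dimensions at most $n$. Witnesses for all its finite entries can be found deterministically with $\mathrm{polylog}(n)$ products of the same shape and entry bounds, and additional time nearly linear in the sizes of the matrices.*

*Proof.* Write the inner indices as strings of $\ell=\lceil\log n\rceil$ bits. Let $Z_e$ be the set of witnesses of an entry $e$.

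For a set $Q$ of indices, replace the columns of $X$ outside $Q$ by $\infty$. One product then determines, for all $e$, whether $Z_e\cap Q\ne\emptyset$. Restricting $Q$ further by each value of each bit takes $2\ell$ products. These determine whether $|Z_e\cap Q|$ is zero, one or larger, and they identify the element if it is unique.

Fix a prime $q$ between $4\ell(\ell+1)$ and $8\ell(\ell+1)$. For $\alpha\in\mathbb F_q$, hash an index $u$ with bits $u_0,\dots,u_{\ell-1}$ to $h_\alpha(u)=\sum_ju_j\alpha^j$. Two distinct indices collide for fewer than $\ell$ values of $\alpha$.

Let $F$ be the set of entries that still need a witness. Start with $Q$ containing all indices. We shrink $Q$ to the empty set, recording a witness whenever one is unique in $Q$.

For $R\subseteq Q$, let $\mathrm{loss}(R)$ be the fraction of entries $e\in F$ with $|Z_e\cap Q|\ge2$ and $Z_e\cap Q\subseteq R$. Choose $\alpha,y\in\mathbb F_q$ uniformly, and let $R=\{u\in Q:h_\alpha(u)=y\}$. Then $\mathbb E|R|=|Q|/q$ and $\mathbb E\,\mathrm{loss}(R)\le\ell/q^2$. Hence some choice satisfies

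$$\frac{|R|}{|Q|}-\frac{q}{2\ell}\,\mathrm{loss}(R)\ \ge\ \frac1{2q}.$$

Find one by trying all $q^2$ choices, and remove $R$ from $Q$. Since $|R|\ge|Q|/2q$, the set $Q$ is empty after $O(q\ell)$ steps.

Over all steps, the ratios $|R|/|Q|$ sum to at most $\sum_{j\le n}1/j\le\ell+1$. The losses therefore sum to at most $2\ell(\ell+1)/q\le1/2$. Every entry that is never lost has exactly one witness in $Q$ at some point. So at least half of $F$ receives a witness, and $O(\log n)$ repetitions finish the task. ∎
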